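\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[left=1.25in,right=1.25in,top=1.1in,bottom=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Sn}{\mathbb S^{n-1}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\V}{\operatorname{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\title[Sharp stability of the B\'ezout inequality]
{Sharp stability of the B\'ezout inequality for mixed volumes}
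\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Langharst and Wang showed that only simplices satisfy the B\'ezout inequality for mixed volumes. We prove a sharp quantitative form of their theorem. If a convex body in $\R^n$ satisfies the inequality with constant $1+\eps$, then its Banach--Mazur distance $d$ to the simplex obeys $(1-1/d)^{n-1}\leq n^C\eps$, where $C$ is absolute. Up to the polynomial factor, this is optimal in the whole range of distances. For $n\geq3$ and $\eps\to0$, the largest possible distance is $1+(1+o(1))\eps^{1/(n-1)}$. The method also gives the optimal stability exponent for Zhang's projection inequality.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq2$ and let $K\subset\R^n$ be a full dimensional convex body. The \emph{B\'ezout constant} $b(K)$ is the least $c$ such that the mixed volume inequality
\begin{equation}\label{eq:bezout}
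\V_n(K)\,\V_n(K[n-2],A,B)\leq c\,\V_n(K[n-1],A)\,\V_n(K[n-1],B)
\end{equation}
holds for all convex bodies $A,B\subset\R^n$. The choice $A=K$ shows that $b(K)\geq1$, and Fenchel's inequality says that $b(K)\leq2$.

Soprunov and Zvavitch \cite{SZ16} proved that $b(K)=1$ for simplices and conjectured the converse. This was confirmed in the plane \cite{SZ16}, for polytopes \cite{SSZ16} and in $\R^3$ \cite{SSZ19}; see also \cite{SM24}. Recently, Langharst and Wang \cite{LW26} settled the conjecture in every dimension. They showed moreover that it is enough to test \eqref{eq:bezout} on the pairs
\begin{equation}\label{eq:pairs}
A=[0,x],\qquad B=K\cap(K-x),\qquad 0\neq x\in\operatorname{int}(K+(-K)).
\end{equation}
We write $b_0(K)\leq b(K)$ for the least constant in \eqref{eq:bezout} over these pairs.

The next question is how close to a simplex $K$ has to be when $b(K)$ is close to $1$. For other characterizations of the simplex, such questions were studied by B\"or\"oczky \cite{Bor05} and Schneider \cite{Sch09}. Estimates of optimal order for the Minkowski asymmetry and the Rogers--Shephard inequality were recently given by Brandenberg, Gonz\'alez Merino and Grundbacher \cite{BGG26}. We are not aware of an earlier stability result for \eqref{eq:bezout}.

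To state the answer, let $r(K,M)$ be the largest $t$ such that $K$ contains a translate of $tM$. The Banach--Mazur distance from $K$ to the simplex is
\[
d(K)=\inf\{1/r(K,\Delta):\ \Delta\supseteq K\text{ is a simplex}\}.
\]

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following hold for $n\geq2$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*,itemsep=2pt]
\item Every full dimensional convex body $K\subset\R^n$ satisfies
\[
\Bigl(1-\frac1{d(K)}\Bigr)^{n-1}\leq n^C\bigl(b_0(K)-1\bigr)\leq n^C\bigl(b(K)-1\bigr).
\]
\item For every value $D$ taken by $d$ in dimension $n$, there is a body $K\subset\R^n$ with
\[
d(K)\geq D\qquad\text{and}\qquad b(K)-1\leq4n\Bigl(1-\frac1D\Bigr)^{n-1}.
\]
\item For fixed $n\geq3$ and $\eps\to0^+$,
\[
\sup\{d(K):\ b(K)\leq1+\eps\}=1+(1+o(1))\,\eps^{1/(n-1)}.
\]
\end{enumerate}
\end{theorem}

The case $b_0(K)=1$ of \textup{(i)} is the characterization from \cite{LW26}. Since $n^{1/(n-1)}\leq2$, part \textup{(i)} gives
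\[
1-1/d(K)\leq2^C\,(b(K)-1)^{1/(n-1)},
\]
with a dimension-free constant and no smallness assumption. Parts \textup{(i)} and \textup{(ii)} determine the least value of $b(K)-1$ under the constraint $d(K)\geq D$ up to a polynomial factor in $n$, for every $D$. The cube shows that some power of $n$ is needed in \textup{(i)}. We do not determine the best power, nor the leading constant in \textup{(iii)} for $n=2$.

Behind Theorem~\ref{thm:main} is a linear, two-sided estimate, which identifies the geometric quantity that $b(K)-1$ measures. Let $\omega(K)$ be the infimum of all $\omega\geq0$ for which there is a simplex $\Delta$ such that
\begin{equation}\label{eq:area}
K\subseteq\Delta\quad\text{and}\quad \V_n(K[n-1],M)\geq(1-\omega)\V_n(\Delta[n-1],M)\ \text{ for all convex bodies }M.
\end{equation}

\begin{theorem}\label{thm:linear}
There is an absolute constant $C$ such that every full dimensional convex body $K\subset\R^n$, $n\geq2$, satisfies
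\[
\tfrac14\bigl(b(K)-1\bigr)\leq\omega(K)\leq n^C\bigl(b_0(K)-1\bigr).
\]
\end{theorem}

In \eqref{eq:area} we may shrink $\Delta$ until all its facets touch $K$, and then $M=K$ gives $\V_n(K)\geq(1-\omega)\V_n(\Delta)$. Thus Theorem~\ref{thm:linear} includes linear stability in volume.

Our argument also applies to Zhang's inequality \cite{Zh91} for the polar projection body $\Pi^\circ K$. It states that
\[
\zeta(K):=n^n\binom{2n}{n}^{-1}\V_n(K)^{n-1}\V_n(\Pi^\circ K)-1\geq0,
\]
with equality only for simplices. B\"or\"oczky \cite{Bor05} proved an estimate of the form $d(K)\leq1+c(n)\zeta(K)^{1/n}$. We obtain the optimal exponent, with a polynomial constant.

\begin{theorem}\label{thm:zhang}
There is an absolute constant $C$ such that $d(K)\leq1+n^C\zeta(K)^{1/(n-1)}$ for every full dimensional convex body $K\subset\R^n$, $n\geq2$. The exponent is optimal in every dimension.
\end{theorem}

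Section~\ref{sec:covario} proves Theorem~\ref{thm:linear}. Section~\ref{sec:distance} deduces Theorem~\ref{thm:main}\,\textup{(i)} and Theorem~\ref{thm:zhang}, and contains the examples, which prove \textup{(ii)}. Section~\ref{sec:caps} proves \textup{(iii)}.

We outline the strategy. The computation of \cite{LW26} shows that the $n$th root of the covariogram of $K$ is almost affine on rays. By an $L^2$ estimate of Shenfeld and van Handel \cite{SvH22}, it follows that quadratic polynomials almost agree with affine functions in $L^2$ of the surface area measure of $K$. This forces the measure to concentrate near $n+1$ directions. Averaging the supporting halfspaces over each cluster produces a simplex, and a second use of the covariogram, along the medians of this simplex, makes the error linear. The exact constant in \textup{(iii)} comes from testing \eqref{eq:bezout} on a cap body of $K$.

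\section{Preliminaries}\label{sec:prelim}

Our general reference is \cite{Sh1}. We write $\cK^n$ for the convex bodies (nonempty compact convex sets) in $\R^n$, and $\cK^n_n$ for those with interior points. The Euclidean unit ball is $B_2^n$, and $\sigma$ is the uniform probability measure on $\Sn$. The notation $X\lesssim Y$ means that $X\leq n^CY$ for an absolute constant $C$. As $n\geq2$, it absorbs absolute factors. The quantities $b$, $b_0$, $d$, $\omega$ and $\zeta$ are affine invariant.

\subsection{Volume and mixed volume}
Mixed volumes are multilinear, monotone and translation invariant, and $L\mapsto\V_n(L[n-1],M)$ is a valuation. For $v\neq0$ we have the projection formula
\begin{equation}\label{eq:proj}
n\V_n(K_1,\dots,K_{n-1},[0,v])=|v|\,\V_{n-1}(P_{v^\perp}K_1,\dots,P_{v^\perp}K_{n-1}).
\end{equation}
Fix $K\in\cK^n_n$, with support function $h_K$ and surface area measure $S_K$. Put $\mu=S_K/(n\V_n(K))$ and
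\[
Q(L)=\frac{\V_n(K[n-1],L)}{\V_n(K)}=\int_{\Sn}h_L\,d\mu,\qquad Q_2(L)=\frac{\V_n(K[n-2],L,L)}{\V_n(K)}.
\]
Then $\int h_K\,d\mu=1$ and $\int u\,d\mu(u)=0$. The Alexandrov--Fenchel inequality implies
\begin{equation}\label{eq:AF}
Q(L)^2\geq Q_2(L)\geq\bigl(\V_n(L)/\V_n(K)\bigr)^{2/n}.
\end{equation}
We use the norm
\[
\|v\|=Q([0,v])=\int\ip uv_+\,d\mu(u)=\frac12\int|\ip uv|\,d\mu(u),
\]
whose unit ball is $n\V_n(K)\Pi^\circ K$.

By John's theorem, an affine image of $K$ satisfies
\begin{equation}\label{eq:john}
B_2^n\subseteq K\subseteq nB_2^n.
\end{equation}
In this position $1\leq h_K\leq n$ and $\V_n(K)\leq2n\V_{n-1}(P_{v^\perp}K)$, so that
\begin{equation}\label{eq:bounds}
\frac1n\leq\mu(\Sn)\leq1,\qquad \frac1{2n^2}\leq\|v\|\leq\frac12\quad\text{for }v\in\Sn.
\end{equation}

\subsection{Stability of Minkowski's second inequality}
Let $\cA\subseteq L^2(\mu)$ be the span of $h_K$ and the linear functions, and let $\dist$ denote the distance in $L^2(\mu)$. The next estimate is due to Shenfeld and van Handel \cite[Sec.~6]{SvH22}, who build on a method of Kolesnikov and Milman \cite{KM22}. We recall the proof in order to exhibit the dependence on $n$.

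\begin{lemma}\label{lem:L2}
If $K$ satisfies \eqref{eq:john}, then $\dist(h_L,\cA)^2\lesssim Q(L)^2-Q_2(L)$ for all $L\in\cK^n$.
\end{lemma}

\begin{proof}
Suppose first that $K,L$ are smooth with positive curvature and $B_2^n\subseteq K\subseteq2nB_2^n$. Let $\nu$ and $\mathrm{II}$ be the outer normal and the second fundamental form of $\partial K$. The function $\phi=(h_L-Q(L)h_K)\circ\nu$ has mean zero on $\partial K$, so there is a harmonic function $F$ on $K$ with $\partial_\nu F=\phi$. Reilly's formula, completion of the square, and the second variation formula for volume give
\begin{align*}
\int_K|\nabla^2F|^2&=\int_{\partial K}\Bigl(2\ip{\nabla_{\partial}F}{\nabla_\partial\phi}-\ip{\mathrm{II}\,\nabla_\partial F}{\nabla_\partial F}-(\operatorname{tr}\mathrm{II})\phi^2\Bigr)\\
&\leq\int_{\partial K}\Bigl(\ip{\mathrm{II}^{-1}\nabla_\partial\phi}{\nabla_\partial\phi}-(\operatorname{tr}\mathrm{II})\phi^2\Bigr)
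=n(n-1)\V_n(K)\bigl(Q(L)^2-Q_2(L)\bigr).
\end{align*}
Let $z$ be the mean of $\nabla F$ on $K$ and put $G=\nabla F-z$. By the divergence theorem and the Payne--Weinberger inequality $\int_K|G|^2\leq(\operatorname{diam}K/\pi)^2\int_K|\nabla G|^2$ from \cite{PW60},
\[
\int_{\partial K}(\phi-\ip z\nu)^2\leq\int_{\partial K}|G|^2\ip x\nu\leq\int_K\bigl(n|G|^2+4n|G||\nabla G|\bigr)\lesssim\int_K|\nabla^2F|^2.
\]
Hence $\int(h_L-Q(L)h_K-\ip z\cdot)^2d\mu\lesssim Q(L)^2-Q_2(L)$. The general case follows by approximation. Indeed, the measures $\mu$ converge weakly, and the vectors $z$ stay bounded because $\|z\|\geq|z|/(4n^2)$ along the approximation.
\end{proof}

\subsection{Simplices and their caps}
For a simplex $\Delta$, we denote the vertices by $e_0,\dots,e_n$, the barycentric coordinates by $x_0,\dots,x_n$, and the facet $\Delta\cap\{x_k=0\}$ by $F_k$. The smallest homothet of $\Delta$ containing $M\in\cK^n$ has ratio
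\begin{equation}\label{eq:simplex}
R_\Delta(M)=1-\sum_{k=0}^n\min_Mx_k=\frac{\V_n(\Delta[n-1],M)}{\V_n(\Delta)}.
\end{equation}
We call $M$ \emph{inscribed} in $\Delta$ if $\min_Mx_k=0$ for all $k$. Every convex body other than a point has an inscribed positive homothet.

Suppose that $\V_n(\Delta)=1$ and that $M$ is inscribed in $\Delta$. Let $w$ be an affine function with $w(e_i)=0<s<w(e_k)$ for all $k\neq i$, and put $p=\prod_{k\neq i}w(e_k)$. The cap $\Gamma=\Delta\cap\{w\leq s\}$ is a simplex of volume $s^n/p$, with base $G=\Delta\cap\{w=s\}$. Its barycentric coordinates are $1-w/s$ and $w(e_k)x_k/s$, $k\neq i$. By \eqref{eq:simplex}, and since $n\V_n(G[n-1],M)$ is $\V_{n-1}(G)$ times the width of $M$ orthogonal to $G$,
\begin{equation}\label{eq:cap}
\V_n(\Gamma[n-1],M)=\frac{s^{n-1}}p\max_Mw,\qquad
\V_n(G[n-1],M)=\frac{s^{n-1}}p\Bigl(\max_Mw-\min_Mw\Bigr).
\end{equation}

\subsection{The covariogram}
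The covariogram $g_K(x)=\V_n(K\cap(K-x))$ has integral $\V_n(K)^2$, and $g_K^{1/n}$ is concave on its support. For $v\neq0$ and $t\geq0$, put
\[
\bar v=v/\|v\|,\qquad K^t=K\cap(K-t\bar v),\qquad f_v(t)=\V_n(K^t)/\V_n(K).
\]
If $K^t\neq\emptyset$, then $K^t+[0,t\bar v]\subseteq K$. Together with \eqref{eq:AF}, this gives
\begin{equation}\label{eq:upper}
f_v(t)^{1/n}\leq Q(K^t)\leq1-t.
\end{equation}
In particular, $f_v$ vanishes on $[1,\infty)$. We measure the gap in \eqref{eq:upper} by
\[
\varrho(v)=(n+1)\int_0^1\bigl((1-t)^n-f_v(t)\bigr)\,dt\in[0,1].
\]
Let $\E$ denote the mean over $K$, and let $\tau_v(x)=\max\{t:x+tv\in K\}$ for $x\in K$. The layer cake formula gives
\begin{equation}\label{eq:tau}
\E\,\tau_v=\frac1{\|v\|}\int_0^1f_v(t)\,dt=\frac{1-\varrho(v)}{(n+1)\|v\|}.
\end{equation}

\section{The covariogram and the surface area measure}\label{sec:covario}

This section proves Theorem~\ref{thm:linear}. Our first lemma is the argument of \cite[Sec.~3.2]{LW26}, with the constant carried along.

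\begin{lemma}\label{lem:defect}
For $K\in\cK^n_n$ and $v\neq0$, we have $\varrho(v)\leq2n^2(b_0(K)-1)$.
\end{lemma}

\begin{proof}
Write $b_0=b_0(K)$ and $P=P_{v^\perp}$. Let $s\in(0,1)$ be such that $K^s$ has interior points. Applying \eqref{eq:bezout} to $[0,s\bar v]$ and $K^s$, and using \eqref{eq:proj} and \eqref{eq:upper}, we get
\[
\V_{n-1}(PK[n-2],PK^s)\leq b_0(1-s)\V_{n-1}(PK).
\]
By Minkowski's first inequality in $v^\perp$, it follows that $\V_{n-1}(PK^s)\leq b_0^{n-1}(1-s)^{n-1}\V_{n-1}(PK)$. This is trivial if $K^s$ is empty, so it holds for almost all $s\in(0,1)$. Since $|\bar v|\V_{n-1}(PK)=n\V_n(K)$, Fubini's theorem yields
\[
1-f_v(t)=n\int_0^t\frac{\V_{n-1}(PK^s)}{\V_{n-1}(PK)}\,ds\leq b_0^{n-1}\bigl(1-(1-t)^n\bigr),\qquad0\leq t\leq1.
\]
Taking $t=1$ shows that $b_0\geq1$. Integrating gives $\varrho(v)\leq n(b_0^{n-1}-1)$, which implies the claim if $b_0\leq1+1/n$. Otherwise the claim follows from $\varrho\leq1$.
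\end{proof}

From now on, only the smallness of $\varrho$ is used. We state the main step in a form that also covers Zhang's inequality. Put $\theta=n^{-12}$.

\begin{proposition}\label{p:core}
Let $K$ satisfy \eqref{eq:john} and let $\eta\geq0$. Assume that $\int\varrho\,d\sigma\leq\eta$, and that every point of $\Sn$ is within distance $\theta$ of some $v\in\Sn$ with $\varrho(v)\leq\eta$. Then $\omega(K)\lesssim\eta$.
\end{proposition}

The next two subsections work under these hypotheses. As $\omega(K)\leq1$, we may also assume that $\eta\leq n^{-C_0}$, where $C_0$ is a sufficiently large absolute constant.

\subsection{Concentration of the normals}

\begin{lemma}\label{lem:cluster}
There are $\xi_0,\dots,\xi_n\in\Sn$ such that the set $N=\{u\in\Sn:\min_j|u-\xi_j|>\theta\}$ satisfies $\mu(N)\lesssim\eta$.
\end{lemma}

\begin{proof}
\emph{Step 1.} We claim that
\begin{equation}\label{eq:abs}
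\dist(|\ip v\cdot|,\cA)^2\lesssim\varrho(v),\qquad v\in\Sn.
\end{equation}
The left side is at most $1$, so we may assume that $\varrho=\varrho(v)\leq1/10$. Choose $t\in[\frac1{2(n+1)},\frac1{n+1}]$ with $(1-t)^n-f_v(t)\leq2\varrho$. Since $(1-t)^n\geq1/e$, we have $f_v(t)\geq(1-6\varrho)(1-t)^n>0$. For $L=K^t$, \eqref{eq:AF} and \eqref{eq:upper} now give
\[
Q(L)^2-Q_2(L)\leq6\varrho,\qquad 1-t-Q(L)\leq6\varrho.
\]
By the first inequality and Lemma~\ref{lem:L2}, $\dist(h_L,\cA)^2\lesssim\varrho$. The function $\phi=h_K-h_L-t\ip{\bar v}\cdot_+$ takes values in $[0,2n]$, and $\int\phi\,d\mu\leq6\varrho$ by the second inequality. Thus $\int\phi^2d\mu\lesssim\varrho$, and so $\dist(t\ip{\bar v}\cdot_+,\cA)^2\lesssim\varrho$. As $|\bar v|\geq1$ and $|s|=2s_+-s$, this proves \eqref{eq:abs}.

\emph{Step 2.} Let $\cB\subseteq L^2(\mu)$ be the span of $1$ and the coordinate functions $u_1,\dots,u_n$. We claim that
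\begin{equation}\label{eq:quad}
\dist(u_iu_j,\cB)\lesssim\sqrt\eta,\qquad1\leq i,j\leq n.
\end{equation}
For $u\in\Sn$ we have
\[
\int|\ip uv|\,d\sigma(v)=c_n\geq\frac1n,\qquad\int|\ip uv|\,v_iv_j\,d\sigma(v)=\frac{c_n}{n+1}(\delta_{ij}+u_iu_j).
\]
Integrating \eqref{eq:abs}, we see that the functions $1$ and $u_iu_j$ are at distance $\lesssim\sqrt\eta$ from $\cA$. Write each of them as $\alpha h_K+\ip z\cdot+\psi$ with $\int\psi^2d\mu\lesssim\eta$, and integrate against $\mu$. By \eqref{eq:bounds}, we get $\alpha\geq1/(2n)$ for the function $1$, and $|\alpha|\leq2$ for $u_iu_j$. The first fact shows that $\dist(h_K,\cB)\lesssim\sqrt\eta$, and then the second gives \eqref{eq:quad}.

\emph{Step 3.} We now use multiplication operators, as in the theory of flat moment matrices \cite{CF96}. The Gram matrix $\Sigma$ of $1,u_1,\dots,u_n$ in $L^2(\mu)$ is block diagonal, since $\int u\,d\mu=0$. By \eqref{eq:bounds} and the Cauchy--Schwarz inequality, its eigenvalues lie in $[n^{-4},1]$. The components of $\Psi(u)=\Sigma^{-1/2}(1,u)^{\mathsf T}\in\R^{n+1}$ form an orthonormal basis of $\cB$, and $1\leq|\Psi|\leq2n^2$ on $\Sn$.

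The matrices $J_i=\int u_i\Psi\Psi^{\mathsf T}d\mu$ are symmetric, and $J_i\Psi$ is the componentwise orthogonal projection of $u_i\Psi$ onto $\cB$. Hence, by \eqref{eq:quad}, the function
\[
\Phi(u)=\max_i|u_i\Psi(u)-J_i\Psi(u)|
\]
satisfies $\int\Phi^2d\mu\lesssim\eta$. For $u,u'\in\Sn$, the symmetry of $J_i$ gives
\[
(u_i-u_i')\ip{\Psi(u)}{\Psi(u')}=\ip{(u_i-J_i)\Psi(u)}{\Psi(u')}-\ip{\Psi(u)}{(u_i'-J_i)\Psi(u')}.
\]
Therefore
\[
|u-u'|\,|\ip{\Psi(u)}{\Psi(u')}|\leq2n^3\bigl(\Phi(u)+\Phi(u')\bigr).
\]
Let $X=\{\Phi\leq\theta/(8n^4)\}$. Markov's inequality gives $\mu(\Sn\setminus X)\lesssim\eta$. If $u,u'\in X$ and $|u-u'|>\theta$, then $|\ip{\Psi(u)}{\Psi(u')}|\leq\frac1{2n}<\frac1{n+1}$. If $X$ contained $n+2$ points at mutual distances greater than $\theta$, their images under $\Psi$ would have a strictly diagonally dominant Gram matrix. They would then be linearly independent in $\R^{n+1}$, which is absurd. So $X$ is covered by $n+1$ caps of radius $\theta$.
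\end{proof}

\subsection{Construction of the simplex}

\begin{proof}[Proof of Proposition~\ref{p:core}]
Take $\xi_j$ and $N$ from Lemma~\ref{lem:cluster}. By the choice of $C_0$, $\mu(N)\leq\theta$. Partition $\Sn$ into Borel sets $U_0,\dots,U_n$ by assigning each point to a nearest $\xi_j$, and define
\[
m_j=\mu(U_j),\qquad a_j=\int_{U_j}u\,d\mu,\qquad w_u(x)=h_K(u)-\ip ux,\qquad\lambda_j(x)=\int_{U_j}w_u(x)\,d\mu(u).
\]
The affine functions $\lambda_j$ are nonnegative on $K$, sum to $1$, and have gradients $-a_j$.

\emph{Step 1: the simplex.} We have
\begin{equation}\label{eq:centers}
\sum_j|a_j-m_j\xi_j|\leq\sum_j\int_{U_j}|u-\xi_j|\,d\mu\leq3\theta.
\end{equation}
So for every $v\in\Sn$,
\[
\sum_j\ip{a_j}v_+\geq\|v\|-6\theta\geq\frac1{4n^2}.
\]
It follows that $x\mapsto(\lambda_0(x),\dots,\lambda_n(x))$ is injective. Thus the $\lambda_j$ are the barycentric coordinates of a simplex $\Delta\supseteq K$. The same inequality gives $\operatorname{diam}\Delta\leq4n^2$, and consequently $m_j\geq|a_j|\geq1/(4n^2)$.

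\emph{Step 2: the medians.} Let $y_j$ be the unit vector pointing from the vertex $e_j$ of $\Delta$ to the centroid of the opposite facet. Along this median, $\lambda_j$ drops by $1$ and every other $\lambda_k$ grows by $1/n$. Hence
\[
\ip{a_j}{y_j}\geq\frac1{4n^2},\qquad\ip{a_k}{y_j}\leq-\frac1{4n^3}\quad(k\neq j).
\]
Choose $v_j\in\Sn$ with $|v_j-y_j|\leq\theta$ and $\varrho(v_j)\leq\eta$, and put $\beta_j=\ip{a_j}{v_j}\geq1/(8n^2)$. For any $k$ and $u\in U_k\setminus N$, \eqref{eq:centers} gives $|u-a_k/m_k|\leq13n^2\theta$, so
\[
\bigl|\ip u{v_j}-\ip{a_k}{y_j}/m_k\bigr|\leq14n^2\theta<\frac1{4n^3}.
\]
Since $m_k\leq1$, we conclude that
\begin{equation}\label{eq:signs}
\ip u{v_j}>0\ \text{ on }U_j\setminus N,\qquad\ip u{v_j}<0\ \text{ on }U_k\setminus N\quad(k\neq j).
\end{equation}
In particular, $\beta_j\leq\|v_j\|\leq\beta_j+\mu(N)$.

For $x\in K$, let $\pi_j(x)=x+\tau_{v_j}(x)v_j\in K$. Then $\lambda_j\circ\pi_j=\lambda_j-\beta_j\tau_{v_j}$, and \eqref{eq:tau} yields
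\begin{equation}\label{eq:exit}
\sum_j\E(\lambda_j\circ\pi_j)=1-\frac1{n+1}\sum_j(1-\varrho(v_j))\frac{\beta_j}{\|v_j\|}\leq\eta+8n^2\mu(N)\lesssim\eta.
\end{equation}

\emph{Step 3: the supporting hyperplanes.} For $u\in U_j$, consider the affine function
\[
\phi_u=w_u-\frac{\ip u{v_j}}{\beta_j}\lambda_j.
\]
It is constant in the direction $v_j$, so $\phi_u(x)=\phi_u(\pi_j(x))$. Since $w_u(\pi_j(x))\geq0$, the definition of $\lambda_j$ gives
\[
\int_{U_j}|\phi_u(x)|\,d\mu(u)\leq(1+\beta_j^{-1})\,\lambda_j(\pi_j(x)),\qquad x\in K.
\]
With \eqref{eq:exit}, this shows that $\int\E|\phi_u|\,d\mu(u)\lesssim\eta$.

Any affine function $\phi$ satisfies $\phi(y)=(n+1)\phi(\frac{nx+y}{n+1})-n\phi(x)$. For $y\in K$, the map $x\mapsto\frac{nx+y}{n+1}$ sends $K$ into $K$ and has Jacobian at least $1/e$. Averaging over $x\in K$, we get $\max_K|\phi|\leq4(n+1)\E|\phi|$. Moreover, $\max_\Delta|\phi|\leq4n^2\max_K|\phi|$, because $B_2^n\subseteq K\subseteq\Delta\subseteq4n^2B_2^n$. Therefore
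\begin{equation}\label{eq:flat}
\int\max_\Delta|\phi_u|\,d\mu(u)\lesssim\eta.
\end{equation}

\emph{Step 4: conclusion.} Let $M$ be inscribed in $\Delta$, so that $\min_M\lambda_j=0$ for all $j$. By \eqref{eq:signs}, $|\min_Mw_u|\leq\max_\Delta|\phi_u|$ for $u\notin N$. For $u\in N$, we use that $|w_u|\leq5n^2$ on $\Delta$. As $\min_Mw_u=h_K(u)-h_M(u)$, \eqref{eq:flat} gives a number $\eta'\lesssim\eta$, independent of $M$, with
\[
|1-Q(M)|\leq\eta'<1.
\]
Taking $M=\Delta$ and using \eqref{eq:AF}, we get $\V_n(\Delta)\leq(1+\eta')^n\V_n(K)$. By \eqref{eq:simplex}, every inscribed $M$ then satisfies
\[
\frac{\V_n(K[n-1],M)}{\V_n(\Delta[n-1],M)}=Q(M)\frac{\V_n(K)}{\V_n(\Delta)}\geq\frac{1-\eta'}{(1+\eta')^n}\geq1-(n+1)\eta'.
\]
By homogeneity and translation invariance, \eqref{eq:area} holds with $\omega=(n+1)\eta'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
The upper bound on $\omega(K)$ follows from Lemma~\ref{lem:defect} and Proposition~\ref{p:core}. For the lower bound, suppose that \eqref{eq:area} holds with $\omega<1$. Monotonicity and the identity $b(\Delta)=1$ from \cite{SZ16} give
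\begin{align*}
\V_n(K)\V_n(K[n-2],A,B)&\leq\V_n(\Delta[n-1],A)\V_n(\Delta[n-1],B)\\
&\leq(1-\omega)^{-2}\V_n(K[n-1],A)\V_n(K[n-1],B).
\end{align*}
Thus $b(K)\leq(1-\omega)^{-2}\leq1+4\omega$ if $\omega\leq1/4$. For larger $\omega$, use $b(K)\leq2$.
\end{proof}

\section{The Banach--Mazur distance}\label{sec:distance}

This section proves Theorem~\ref{thm:main}\,\textup{(i)}, \textup{(ii)} and Theorem~\ref{thm:zhang}.

\subsection{From projections to the relative inradius}
We start with a form of the standard optimality condition for containment under homothety.

\begin{lemma}\label{lem:contact}
Let $K\in\cK^n_n$ be contained in a simplex $\Delta$. There are affine functions $w^0,\dots,w^n$, nonnegative on $\Delta$, such that
\[
w^i(e_i)=0,\qquad\sum_iw^i=1,\qquad\sum_i\min_Kw^i=1-r(K,\Delta).
\]
\end{lemma}

\begin{proof}
Let $r=r(K,\Delta)$. The sets $K-re_i$ have a common point $z$. They have no common interior point, by the maximality of $r$. Separate their product from the diagonal of $(\R^n)^{n+1}$. This gives vectors $y_i$, not all zero, such that $\sum y_i=0$ and $\ip{y_i}\cdot$ is minimal on $K$ at $z+re_i$. Since $z+r\Delta\subseteq K$, the functions $w^i(x)=\ip{y_i}{x-e_i}$ are nonnegative on $\Delta$. Their sum is the constant $-\sum\ip{y_i}{e_i}$, which is therefore positive and can be normalized to $1$. Finally, $\sum_iw^i(z+re_i)=1-r$.
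\end{proof}

\begin{lemma}\label{lem:shadow}
Assume \eqref{eq:area}. Let $w$ be affine with $0=w(e_0)\leq w(e_1)\leq\dots\leq w(e_n)$, and let $s\leq\min_Kw$. Then
\[
\V_{n-1}(F_{n-1}\cap\{w<s\})\leq\omega\,\V_{n-1}(F_{n-1}).
\]
\end{lemma}

\begin{proof}
The projection $x\mapsto x+x_{n-1}(e_n-e_{n-1})$ maps $\Delta$ onto $F_{n-1}$ and does not decrease $w$ on $\Delta$. So the image of $K$ misses $\{w<s\}$. By \eqref{eq:proj} and \eqref{eq:area} with $M=[e_{n-1},e_n]$, this image fills at least the fraction $1-\omega$ of $F_{n-1}$.
\end{proof}

\begin{proposition}\label{p:distance}
If \eqref{eq:area} holds, then $(1-r(K,\Delta))^{n-1}\leq e^2\omega$. In particular, $(1-1/d(K))^{n-1}\leq e^2\omega(K)$.
\end{proposition}

\begin{proof}
Put $t=1-r(K,\Delta)$, and write $|w|=\sum_kw(e_k)$. The functions of Lemma~\ref{lem:contact} satisfy $\sum_i|w^i|=n+1$. So one of them, say $w\neq0$, has $\min_Kw\geq s:=t|w|/(n+1)$. Relabel the vertices as in Lemma~\ref{lem:shadow}.

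By Gr\"unbaum's inequality \cite{Gr60}, a halfspace containing the centroid of a convex body contains at least the fraction $1/e$ of it. Hence $\{w\leq|w|/n\}$ contains at least this fraction of $F_{n-1}$. The homothety with center $e_0$ and ratio $nt/(n+1)$ maps this part into $F_{n-1}\cap\{w\leq s\}$. As $w$ is not constant on $F_{n-1}$, Lemma~\ref{lem:shadow} gives
\[
\omega\geq\frac1e\Bigl(\frac{nt}{n+1}\Bigr)^{n-1}\geq\frac{t^{n-1}}{e^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\textup{(i)}]
Combine Proposition~\ref{p:distance} with Theorem~\ref{thm:linear}.
\end{proof}

\subsection{Truncated simplices}
To bound $d$ from below, we use the following observation. If none of $M_1,\dots,M_m\in\cK^n$ is a point, then
\begin{equation}\label{eq:lower}
M_1+\dots+M_m\subseteq K\quad\Longrightarrow\quad d(K)\geq\sum_i\frac1{r(K,M_i)}.
\end{equation}
Indeed, let $T\subseteq K\subseteq z+DT$ for a simplex $T$. Then $R_T(M_i)\geq1/r(K,M_i)$. By \eqref{eq:simplex}, $R_T$ is additive and monotone, so $\sum_iR_T(M_i)\leq D$.

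\begin{proof}[Proof of Theorem~\ref{thm:main}\,\textup{(ii)}]
If $D>(n+1)/2$, then $4n(1-1/D)^{n-1}\geq4n/e^2>1$, and any $K$ with $d(K)=D$ will do. Otherwise, put $\delta=1-1/D$ and
\[
K=\{x\in\Delta:\ x_k\leq1/D\text{ for all }k\}.
\]
This body contains at least the fraction $1-n\delta^{n-1}$ of each facet of $\Delta$, so $S_K\geq(1-n\delta^{n-1})S_\Delta$. Integrating $h_M$, with $0\in M$, gives $\omega(K)\leq n\delta^{n-1}$. Hence $b(K)-1\leq4n\delta^{n-1}$ by Theorem~\ref{thm:linear}.

Let $M_k=\frac1{n+1}[e_k,e_{k+1}]$, with indices modulo $n+1$. The points of $M_0+\dots+M_n$ have barycentric coordinates in $[0,\frac2{n+1}]$, so they lie in $K$. Comparing the ranges of $x_k$ shows that $r(K,M_k)\leq(n+1)/D$. By \eqref{eq:lower}, $d(K)\geq D$.
\end{proof}

As $D\to1$, it is better to cut off a single vertex.

\begin{lemma}\label{lem:frustum}
For $0<\delta<1$, the body $\Delta_\delta=\{x\in\Delta:x_0\leq1-\delta\}$ satisfies
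\[
d(\Delta_\delta)\geq1+\delta,\qquad b(\Delta_\delta)\leq1+\delta^{n-1},\qquad1+\zeta(\Delta_\delta)\leq(1-\delta^{n-1})^{-n}.
\]
\end{lemma}

\begin{proof}
We have $\Delta_\delta=(1-\delta)\Delta+\delta F_0$, $r(\Delta_\delta,\Delta)=1-\delta$ and $r(\Delta_\delta,F_0)=1$. So the first claim follows from \eqref{eq:lower}.

Normalize $\V_n(\Delta)=1$. For $t_i\geq0$ and $\delta_i\in[0,1]$, the volume of $\sum t_i\Delta_{\delta_i}$ is $(\sum t_i)^n-(\sum t_i\delta_i)^n$. Hence $\V_n(\Delta_{\delta_1},\dots,\Delta_{\delta_n})=1-\delta_1\cdots\delta_n$. Let $A,B$ be inscribed in $\Delta$, and put $\alpha=\min_A(1-x_0)$ and $\beta=\min_B(1-x_0)$. The valuation property and \eqref{eq:cap} give
\begin{equation}\label{eq:frustum}
\V_n(\Delta_\delta[n-1],A)=1-\alpha\delta^{n-1},
\end{equation}
and likewise for $B$. Since $A\subseteq\Delta_\alpha$ and $B\subseteq\Delta_\beta$, we obtain
\[
b(\Delta_\delta)\leq\max_{\alpha,\beta\in[0,1]}\frac{(1-\delta^n)(1-\alpha\beta\delta^{n-2})}{(1-\alpha\delta^{n-1})(1-\beta\delta^{n-1})}=\frac{1-\delta^n}{1-\delta^{n-1}}\leq1+\delta^{n-1}.
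\]
Here the quotient is monotone in each variable separately, so only the four corners need checking. Finally, \eqref{eq:frustum} for segments gives $(1-\delta^{n-1})\Pi^\circ\Delta_\delta\subseteq\Pi^\circ\Delta$. As $\zeta(\Delta)=0$, this implies the last claim.
\end{proof}

We also justify the remark on the cube $K=[0,1]^n$. Replacing $A$ and $B$ by their bounding boxes, with sides $\alpha_i$ and $\beta_i$, leaves the right side of \eqref{eq:bezout} unchanged. The left side increases to $\frac1{n(n-1)}\sum_{i\neq j}\alpha_i\beta_j$, so $b(K)-1\leq1/(n-1)$; cf.~\cite{SM24}. On the other hand, $d(K)\geq n$ by \eqref{eq:lower}. Thus the factor $n^C$ in Theorem~\ref{thm:main}\,\textup{(i)} cannot be replaced by anything smaller than $(n-1)/e$.

\subsection{Zhang's projection inequality}

\begin{proof}[Proof of Theorem~\ref{thm:zhang}]
Assume \eqref{eq:john}, and write $\zeta=\zeta(K)$. On the support of $f_v$, the function $1-t-f_v(t)^{1/n}$ is convex and nonnegative and vanishes at $0$, so it is nondecreasing. Therefore $f_v(t)/(1-t)^n$ is nonincreasing on $[0,1)$. Chebyshev's integral inequality for the probability measure $(n+1)(1-t)^ndt$ gives
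\[
n\int_0^1f_v(t)t^{n-1}dt\leq(1-\varrho(v))\,n\int_0^1(1-t)^nt^{n-1}dt=(1-\varrho(v))\binom{2n}n^{-1}.
\]
Now express $\V_n(K)=\V_n(K)^{-1}\int g_K$ and the volume of $n\V_n(K)\Pi^\circ K$ in polar coordinates. We get
\[
\frac1{1+\zeta}\leq1-\frac{\int\varrho(v)\|v\|^{-n}d\sigma(v)}{\int\|v\|^{-n}d\sigma(v)}.
\]
By \eqref{eq:bounds}, it follows that $\int\varrho\,d\sigma\leq n^{2n}\zeta$. A cap of radius $\theta$ has $\sigma$-measure at least $(\theta/3)^n$, so Proposition~\ref{p:core} applies with $\eta=(3n^{14})^n\zeta$. Proposition~\ref{p:distance} then gives $1-1/d(K)\lesssim\zeta^{1/(n-1)}$. Since $d(K)\leq n^2$ by John's theorem, the estimate follows. The exponent is optimal by Lemma~\ref{lem:frustum}.
\end{proof}

\section{Cap bodies and the exact constant}\label{sec:caps}

This section proves Theorem~\ref{thm:main}\,\textup{(iii)}. We will apply \eqref{eq:bezout} to two bodies. One is obtained by restoring the corners missing from $K$. The other is supplied by the following lemma.

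\begin{lemma}\label{lem:matrix}
Let $w^0,\dots,w^n$ be affine functions, nonnegative on a simplex $\Delta$, with $w^i(e_i)=0$ and $\sum_iw^i\leq1$ on $\Delta$. Put $q_i=\prod_{k\neq i}w^i(e_k)^{1/(n-1)}$. Then $\sum_iq_i\leq1$, and there is a convex body $M$ inscribed in $\Delta$ such that $\min_Mw^i\geq q_i$ for all $i$.
\end{lemma}

\begin{proof}
The hypothesis says that the matrix $w_{ik}=w^i(e_k)$ is nonnegative, has zero diagonal, and has column sums at most $1$. We claim that for every such matrix, every index $j$, and all $\alpha_0,\dots,\alpha_n\geq0$,
\begin{equation}\label{eq:claim}
\sum_i\alpha_iw_{ik}\leq1\ \text{ for all }k\neq j\quad\Longrightarrow\quad\sum_i\alpha_iq_i\leq1.
\end{equation}

Assume the left side, and put $t_k=\alpha_jw_{jk}\in[0,1]$ for $k\neq j$. Define a new matrix whose $j$th row is zero and whose other rows are
\[
\hat w_{ij}=w_{ij},\qquad\hat w_{ik}=\frac{\alpha_iw_{ik}}{1-t_k}\quad(k\neq j),
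\]
with the convention $0/0=0$. It satisfies the same hypothesis; let $\hat q_i$ be the associated numbers. Fix $i\neq j$. There are $n-1$ indices $k\neq i,j$, and $w_{ji}\leq1$. So the inequality of arithmetic and geometric means gives
\[
\prod_{k\neq i,j}(1-t_k)^{1/(n-1)}\leq1-\prod_{k\neq i,j}t_k^{1/(n-1)}\leq1-\alpha_jq_j.
\]
The left side multiplied by $\hat q_i$ equals $\alpha_iq_i$. Summing over $i\neq j$, we find
\begin{equation}\label{eq:induct}
\sum_i\alpha_iq_i\leq\alpha_jq_j+(1-\alpha_jq_j)\sum_i\hat q_i,\qquad\text{where }\alpha_jq_j\leq1.
\end{equation}
Take all $\alpha_i=1$ and let $j$ be a nonzero row. Induction on the number of nonzero rows then shows that $\sum q_i\leq1$ for every matrix satisfying the hypothesis. Applying this to $\hat w$ in \eqref{eq:induct} proves \eqref{eq:claim} in general.

By homogeneity, \eqref{eq:claim} says that $\sum_i\alpha_iq_i\leq\max_{F_j}\sum_i\alpha_iw^i$ for all $\alpha_i\geq0$. The minimax theorem gives a point $y_j\in F_j$ with $w^i(y_j)\geq q_i$ for all $i$. Take $M=\conv\{y_0,\dots,y_n\}$.
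\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\textup{(iii)}]
Put $\delta=\eps^{1/(n-1)}$. By Lemma~\ref{lem:frustum}, the supremum is at least $1+\delta$.

For the upper bound, fix $\gamma,\kappa$ with $0<n\gamma<\kappa<1$, and let $\delta$ be small in terms of $n,\gamma,\kappa$. In this proof, constants depend on $n$ and on their subscripts only. Let $b(K)\leq1+\delta^{n-1}$. By Theorem~\ref{thm:linear}, \eqref{eq:area} holds for some simplex $\Delta$ with $\omega=C\delta^{n-1}$. Normalize $\V_n(\Delta)=1$. Proposition~\ref{p:distance} shows that $\V_n(K)\geq1/2$.

\emph{Step 1: deep cuts occur only at vertices.} Let $t\in\{\gamma,\kappa\}$, and let $w$ be an affine function with $\min_\Delta w=0$, $\max_\Delta w\leq1$ and $s:=\min_Kw\geq t\delta$. We claim that
\begin{equation}\label{eq:deep}
s\leq C\delta,\qquad\text{and}\qquad w\geq c_t>0\ \text{ at all vertices of $\Delta$ but one}.
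\end{equation}
Label the vertices as in Lemma~\ref{lem:shadow}. Since $n\geq3$, $e_1$ is a vertex of $F_{n-1}$. Considering the edges of $F_{n-1}$ at $e_0$, we obtain
\[
C\delta^{n-1}\geq\prod_{k\neq0,n-1}\min\Bigl\{1,\frac s{w(e_k)}\Bigr\}\geq s^{n-2}\min\Bigl\{1,\frac s{w(e_1)}\Bigr\}\geq s^{n-1}.
\]
Thus $s\leq C\delta$. For small $\delta$ we have $s^{n-2}>C\delta^{n-1}$, so the last minimum is $s/w(e_1)$. This gives $w(e_1)\geq t^{n-1}/C$ and proves \eqref{eq:deep}.

\emph{Step 2: a cap body.} Let $\Delta'=\{x:x_k\geq\gamma\delta\text{ for all }k\}$, and let $e_i'$ be its vertex near $e_i$. Put
\[
A=\conv(K\cup\Delta'),\qquad\Omega_i=\{u\in\Sn:\ip{e_i'}u>h_K(u)\}.
\]
For $u\in\Omega_i$, let $w$ be the multiple of $h_\Delta(u)-\ip u\cdot$ with $\max_\Delta w=1$. Then $\min_Kw>w(e_i')\geq\gamma\delta$, so \eqref{eq:deep} applies. As $w(e_i)\leq2w(e_i')\leq C\delta$, the exceptional vertex is $e_i$. Hence the open sets $\Omega_i$ are disjoint. Consequently $h_A=\ip{e_i'}\cdot$ on $\Omega_i$, and $h_A=h_K$ outside $\bigcup_i\Omega_i$.

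A point $x\in A\setminus K$ is strictly separated from $K$ by a direction in some $\Omega_i$. The corresponding function has $w(x)\leq C\delta$, so $1-x_i\leq C_\gamma\delta$. Therefore
\begin{equation}\label{eq:capvol}
\V_n(A)\leq(1+C_\gamma\delta^n)\V_n(K).
\end{equation}

Next we use a classical property of cap bodies. On an open subset of $\Sn$, a mixed area measure depends only on the restrictions of the support functions to that subset. Since $h_A$ is linear on $\Omega_i$, the measure $S_{A,L_1,\dots,L_{n-2}}$ vanishes there for all $L_k\in\cK^n$. Integrating $h_A-h_K$ against it gives
\[
\V_n(A,A,L_1,\dots,L_{n-2})=\V_n(A,K,L_1,\dots,L_{n-2}).
\]
By iteration, $\V_n(K[n-2],A,M)=\V_n(A[n-1],M)$ for all $M\in\cK^n$.

Let $M$ be inscribed in $\Delta$, and write $\cP(L)=\V_n(L[n-1],M)$. Since $\V_n(K[n-1],A)\leq\V_n(A)$, inequality \eqref{eq:bezout} gives $\V_n(K)\cP(A)\leq b(K)\V_n(A)\cP(K)$. Using \eqref{eq:capvol} and $\cP(K)\leq\cP(\Delta)=1$, we arrive at
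\begin{equation}\label{eq:gain}
\cP(A)-\cP(K)\leq\delta^{n-1}+C_\gamma\delta^n.
\end{equation}

\emph{Step 3: cutting off the corners.} Take $w^i$ from Lemma~\ref{lem:contact}, and then $q_i$ and $M$ from Lemma~\ref{lem:matrix}. Put $s_i=\min_Kw^i$ and $I=\{i:s_i\geq\kappa\delta\}$. For $i\in I$, \eqref{eq:deep} gives $s_i\leq C\delta$ and $w^i(e_k)\geq c_\kappa$ for $k\neq i$. So the caps $\Gamma_i=\Delta\cap\{w^i\leq s_i\}$, $i\in I$, are pairwise disjoint, and \eqref{eq:cap} applies to them and to their bases $G_i$. The set $\Delta'\cap\Gamma_i$ is a homothet of $\Gamma_i$ with ratio $1-w^i(e_i')/s_i\geq1-n\gamma/\kappa$.

If we cut these caps from $A$ one at a time, the remaining convex body still contains $K$. The valuation property and the monotonicity of $\cP$, followed by \eqref{eq:cap}, give
\begin{align*}
\cP(A)-\cP(K)&\geq\sum_{i\in I}\bigl(\cP(A\cap\Gamma_i)-\cP(A\cap G_i)\bigr)\geq\sum_{i\in I}\bigl(\cP(\Delta'\cap\Gamma_i)-\cP(G_i)\bigr)\\
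&\geq\sum_{i\in I}\frac{s_i^{n-1}}{q_i^{n-1}}\Bigl(\min_Mw^i-\frac{n^2\gamma}\kappa\Bigr)\geq\sum_{i\in I}\frac{s_i^{n-1}}{q_i^{n-2}}-C_\kappa\gamma\delta^{n-1}.
\end{align*}
Since $\sum q_i\leq1$, H\"older's inequality shows that the last sum is at least $(\sum_{i\in I}s_i)^{n-1}$. Comparing with \eqref{eq:gain}, we conclude that
\[
1-\frac1{d(K)}\leq1-r(K,\Delta)=\sum_{i=0}^ns_i\leq\delta\Bigl((n+1)\kappa+(1+C_\kappa\gamma+C_\gamma\delta)^{1/(n-1)}\Bigr).
\]
This bound is uniform in $K$. Letting $\delta\to0$, then $\gamma\to0$, and finally $\kappa\to0$ completes the proof.
\end{proof}

\end{document}
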